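\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\seq}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introMany}{Theorem \ref{thm:many}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Linear independence in stable expansions of $(\Z,+)$]{Linear independence in stable expansions of the group of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Conant's theorem that $(\Z,+,A)$ is superstable of $U$-rank $\omega$ whenever $A$ is infinite and contained in a finitely generated multiplicative monoid of positive integers. The proof uses the finiteness theorem for $S$-unit equations, linear algebra over $\Q$, and textbook facts on forking. Superstability and both bounds on the rank come from one explicit family of automorphisms. The same argument applies to all such predicates at once, and to Conant's independently sparse sets.
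\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Naming a new set in a stable structure may destroy stability, and it is a basic problem in model theory to understand when it does not. For the group $\cZ=(\Z,+)$, the model case is the set $q^{\N}$ of powers of an integer $q\geq 2$. Stability of $(\Z,+,q^{\N})$ is implicit in work of Moosa and Scanlon \cite{MoSc}, and superstability, with $U$-rank $\omega$, is due to Palac\'in and Sklinos \cite{PaSk} and to Poizat \cite{PoZ}. Conant \cite{CoSS} and Lambotte and Point \cite{LaPo} extended this to many rapidly growing sequences. Conant then proved the following theorem \cite[Theorem 3.1]{Co}, which includes sets such as $\{2^m3^n:m,n\in\N\}$ together with all of their infinite subsets.

\begin{introMain}[Conant]
Every infinite subset $A$ of a finitely generated submonoid of $(\Z^+,\cdot)$ yields a superstable expansion $(\Z,+,A)$ of $U$-rank $\omega$.
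\end{introMain}

The purpose of this article is to give a simpler proof. The argument in \cite{Co} begins by showing that iterated sumsets of $\pm A$ contain no nontrivial subgroup, using van der Waerden's theorem and the uniform bound of Evertse, Schlickewei, and Schmidt \cite{ESS} for $S$-unit equations. Results of Casanovas and Ziegler \cite{CaZi}, with a rank estimate from \cite{CoSS}, then reduce the problem to the structure induced on $A$. That structure is computed, and is controlled by Laskowski's theory of mutual algebraicity \cite{Las}. The lower bound on the rank comes from the theorem in \cite{PaSk} that $\cZ$ has no proper expansion of finite $U$-rank. Conant and Laskowski \cite{CoLa} later found a more general proof, which dispenses with the sumset argument and treats the induced structure very quickly. It rests on a new theorem about bounded formulas in expansions of weakly minimal structures, and it still uses \cite{CaZi}, \cite{CoSS}, \cite{ESS}, and \cite{Las}. For predicates of the form $q^{\N}$, Hieronymi, Reitmeir, and Wang \cite{HRW} have recently obtained superstability by a different route, through smallness, a back-and-forth system, and relative quantifier elimination.

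Our proof retains only the number-theoretic input, and only in its older qualitative form (Fact \ref{fact:units}). It involves no induced structure, no preservation theorem, and no quantifier elimination, not even for $\cZ$. It is also insensitive to the number of predicates, so we get the following with no further work.

\begin{introMany}
Let $\cA$ be a family of sets, not all finite, each contained in some finitely generated submonoid of $(\Z^+,\cdot)$. Then $(\Z,+,(A)_{A\in\cA})$ is superstable of $U$-rank $\omega$.
\end{introMany}

This contains \cite[Theorem 3.16]{Co} and answers all parts of \cite[Question 3.18]{Co}. Superstability was already known when $\cA=\{q^{\N}:q\geq 2\}$ \cite{HRW}, and when $\cA$ consists of the subsets of a single finitely generated monoid \cite{CEHJR}. In Section \ref{sec:geom} we also recover the other family of examples in \cite{Co}, namely the sets lying close to a $\Q$-linearly independent geometric sequence.

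The strategy is to view an elementary extension of $(\Z,+,A)$ inside its divisible hull. There the elements of the predicate lie on linearly independent $\Q$-lines. As a result, two elements $x,y$ of the predicate with the same type can be moved one to the other by an automorphism of the form
\[
v\mapsto v+f(v)(y-x),
\]
where $f$ is a linear functional, without disturbing the other lines. The same formula handles elements outside the span of the predicate. Now define the length of $x$ over a model $M$ to be the number of elements of the predicate needed to span $x$ over $M$. The automorphisms show that a type has at most one extension of the same length to any larger model. This bounds the number of types, and it identifies forking with a drop in length, which gives the rank.

Several of these ideas have precedents. Van den Dries and G\"unayd{\i}n \cite{vdDGu} use finiteness for $S$-unit equations (the \emph{Mann property}) to obtain linear independence in elementary extensions, and the Mann property plays a similar role in \cite{HRW}. Direct analyses of the models, for particular predicates, appear in \cite{PoZ}, \cite{LaPo}, and \cite{HRW}. The separation of elements generated by the predicate from all others underlies the rank bounds in \cite{PaSk} and \cite{CoSS}. Closest to our geometric picture is the work of Berarducci, Mamino, and Mennuni \cite{BMM} on vector spaces with a predicate for a union of independent subspaces. Our length is a relative version of what they call weight.

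\section{Linear independence and stability}\label{sec:general}

This section contains all of the model theory in the paper. Given a family $\cA$ of subsets of $\Z$, we write $\cZ(\cA)$ for $(\Z,+,(A)_{A\in\cA})$. The $U$-rank of a structure is the supremum of the $U$-ranks of the $1$-types in its theory. (In a superstable group, this is also the rank of any generic type.) We use the following textbook facts; see \cite{PoBook}.

\begin{fact}\label{fact:basic}
Let $T$ be a complete theory.
\begin{enumerate}[$(a)$]
\item If $|S_1(M)|\leq |M|+2^{|T|}$ for all $M\models T$, then $T$ is superstable.
\item If $T$ is stable and $M\preceq M'$ are models, then any $p\in S_1(M)$ has a unique nonforking extension $p'\in S_1(M')$. It is an heir of $p$: if $\varphi(x,y)$ is a formula and $\varphi(x,d')\in p'$, then $\varphi(x,d)\in p$ for some $d$ in $M$.
\item If $T$ is stable, then nonforking extensions preserve $U$-rank. So one may compute ranks over models, and $U(p)\geq\alpha+1$ if and only if $p$ has a forking extension $p'$ over a model with $U(p')\geq\alpha$.
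\end{enumerate}
\end{fact}

\begin{definition}\label{def:sparse}
A set $A\seq\Z$ is \textbf{linearly sparse} if, for any $n\geq 1$, any nonzero integers $c_1,\ldots,c_n$, and any $r\in\Z$, there is a finite $F\seq\Q$ with the following property. If $a_1,\ldots,a_n\in A$ and $c_1a_1+\ldots+c_na_n=r$, then either $a_i\in F$ for some $i$, or $a_i=qa_j+s$ for some $i\neq j$ and $q,s\in F$.
\end{definition}

Subsets of linearly sparse sets are linearly sparse. Our goal is the following criterion.

\begin{theorem}\label{thm:criterion}
Let $\cA$ be a family of subsets of $\Z$, not all finite, such that every finite union of members of $\cA$ is linearly sparse. Then $\cZ(\cA)$ is superstable of $U$-rank $\omega$.
\end{theorem}

Fix such a family $\cA$. Let $T$ be the theory of $\cZ(\cA)$ with a constant for each integer; the constants affect neither superstability nor $U$-rank. The letters $M,M',N$ denote models of $T$, which are elementary extensions of $\Z$. We write $A(N)$ for the interpretation of $A\in\cA$ in $N$, and set $P(N)=\bigcup_{A\in\cA}A(N)$.

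Since $N$ is torsion-free, it embeds in the vector space $\Q\otimes N$. Let $\spn{X}$ denote the $\Q$-span of a subset $X$ of this space. If $M\preceq N$ then $\spn{M}\cap N=M$, because an equation $mx=d$, with $m\geq 1$ and $d\in M$, has at most one solution in $N$. The \textbf{plane} of an element $x\in N\setminus\Z$ is $\Pi(x)=\Q x+\Q$. Note that $\Pi(y)=\Pi(x)$ for any $y\in N\setminus\Z$ lying in $\Pi(x)$.

\begin{lemma}\label{lem:indep}
Suppose $M\preceq N$, and $a_1,\ldots,a_n\in P(N)\setminus M$ have distinct planes. Then $a_1,\ldots,a_n$ are linearly independent modulo $\spn{M}$.
\end{lemma}
\begin{proof}
Suppose not. After discarding some $a_i$ and clearing denominators, we have $c_1a_1+\ldots+c_na_n=d$, where $n\geq 1$, the $c_i$ are nonzero integers, and $d\in M$.

First assume $M=\Z$. Apply Definition \ref{def:sparse} to this equation and to a finite union of predicates containing the $a_i$. Once $F$ is fixed, its property is first-order, and so holds in $N$. Thus some $a_i$ lies in $\Q$, or in $\Pi(a_j)$ with $j\neq i$, which is a contradiction.

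In general, since $M\preceq N$, the element $d$ is also a linear combination of elements of $P(M)$. So $d\in\spn{1,b_1,\ldots,b_k}$ for some $b_1,\ldots,b_k\in P(M)\setminus\Z$ with distinct planes. These planes lie in $\spn{M}$, and hence differ from the planes of the $a_i$. But $a_1,\ldots,a_n,b_1,\ldots,b_k$ are dependent modulo $\Q$, contradicting the first case.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:move}
Suppose $M\preceq N$, the elements $x,y\in N$ have the same type over $\emptyset$, and either
\begin{enumerate}[$(i)$]
\item $x,y\in P(N)\setminus M$, or
\item $x,y\notin\spn{M\cup P(N)}$.
\end{enumerate}
Let $X=\Pi(x)\cup\Pi(y)$. Then some automorphism of $N$ sends $x$ to $y$ and fixes $M\cup(P(N)\setminus X)$ pointwise.
\end{lemma}
\begin{proof}
Let $H=\spn{M\cup(P(N)\setminus X)}$. Then $x,y\notin H$, by Lemma \ref{lem:indep} in case $(i)$ and by assumption in case $(ii)$. Choose a linear map $f\colon\spn{N}\to\Q$ vanishing on $H$ with $f(x)=1$. If $x$ and $y$ are independent modulo $H$, require also that $f(y)=-1$. Otherwise $y$ is a nonzero multiple of $x$ modulo $H$, so in either event $f(y)\neq 0$. The linear map
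\[
\sigma(v)=v+f(v)(y-x)
\]
fixes $H$ pointwise, sends $x$ to $y$, and has inverse $v\mapsto v-\frac{f(v)}{f(y)}(y-x)$.

Since $x$ and $y$ have the same type, they have the same residue modulo every positive integer. In other words, $\Q(y-x)\seq N$. So $\sigma$ and $\sigma^{-1}$ map $N$ into $N$, and $\sigma$ restricts to an automorphism of the group $N$.

It remains to check that $\sigma$ preserves $A(N)$ for each $A\in\cA$. In case $(ii)$ we have $P(N)\cap X\seq\Z$, and so $\sigma$ fixes $P(N)$ pointwise. In case $(i)$, either $\Pi(x)=\Pi(y)$, or Lemma \ref{lem:indep} shows that $x$ and $y$ are independent modulo $H$, and then $\sigma(y)=x$. Thus $\sigma$ permutes $X$: for $q,s\in\Q$ it sends $qx+s$ to $qy+s$ and, if the planes differ, $qy+s$ to $qx+s$. As $x$ and $y$ have the same type,
\[
qx+s\in A(N)\iff qy+s\in A(N).
\]
So $\sigma$ maps $A(N)\cap X$ onto itself, while fixing $A(N)\setminus X$ pointwise.
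\end{proof}

\begin{definition}
Given $M\preceq N$ and $x\in N$, the \textbf{length} of $x$ over $M$ is the least $n\geq 0$ such that $x\in\spn{M\cup\{a_1,\ldots,a_n\}}$ for some $a_1,\ldots,a_n\in P(N)$. If there is no such $n$, the length is $\omega$.
\end{definition}

The length of $x$ over $M$ is at most $n<\omega$ if and only if $x$ satisfies a formula
\begin{equation}\label{eq:length}
\exists z_1\in A_1\ldots\exists z_n\in A_n\ \ (mx=d+c_1z_1+\ldots+c_nz_n),\tag{$\dagger$}
\end{equation}
where $m\in\Z^+$, $c_i\in\Z$, $A_i\in\cA$, and $d\in M$. So the length depends only on $p=\tp(x/M)$, and we denote it by $\ell(p)$. It cannot increase when $p$ is extended to a larger model.

\begin{lemma}\label{lem:unique}
If $M\preceq M'$ and $p\in S_1(M)$, then $p$ has at most one extension in $S_1(M')$ of length $\ell(p)$.
\end{lemma}
\begin{proof}
Let $x$ and $y$ realize two such extensions in an $|M'|^+$-saturated $N\succeq M'$. We find an automorphism of $N$ over $M'$ sending $x$ to $y$. If $\ell(p)=\omega$, this is case $(ii)$ of Lemma \ref{lem:move}.

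Suppose $\ell(p)=n<\omega$, and write $mx=d+\sum_{i=1}^n c_ia_i$ as in \eqref{eq:length}, with $d\in M$ and $a_i\in P(N)$. Choose $\bar b$ in $N$ with $\tp(y,\bar b/M)=\tp(x,\bar a/M)$, so that $my=d+\sum_{i=1}^nc_ib_i$. Since $x$ still has length $n$ over $M'$, the $a_i$ lie outside $M'$ and have distinct planes. The same holds for the $b_i$.

We move $\bar a$ to $\bar b$ one coordinate at a time. Suppose an automorphism $\sigma$ over $M'$ sends $a_j$ to $b_j$ for all $j<i$. Then $\sigma(a_i)$ and $b_i$ are elements of $P(N)\setminus M'$ with the same type, and neither of their planes contains any $b_j$ with $j<i$. By case $(i)$ of Lemma \ref{lem:move}, a further automorphism over $M'$ sends $\sigma(a_i)$ to $b_i$ and fixes these $b_j$. After $n$ steps we have sent $\bar a$ to $\bar b$, and hence $x$ to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We first count the types over a model $M'$. For each $d\in M'$, fix $M_d\preceq M'$ containing $d$ with $|M_d|\leq|T|$. Any $p'\in S_1(M')$ has the same length as its restriction $p$ to some $M_d$: take $d$ from a formula \eqref{eq:length} witnessing $\ell(p')$, or take $d=0$ if $\ell(p')=\omega$. By Lemma \ref{lem:unique}, the pair $(d,p)$ determines $p'$. So $|S_1(M')|\leq|M'|\cdot 2^{|T|}$, and $T$ is superstable.

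Next, let $M\preceq M'$ and $p\in S_1(M)$. The nonforking extension of $p$ to $M'$ is an heir, and so has length $\ell(p)$ by \eqref{eq:length}. By Lemma \ref{lem:unique}, every other extension is shorter. Thus, for $p\seq p'\in S_1(M')$,
\[
p'\text{ forks over }M\iff \ell(p')<\ell(p).
\]
Induction on $\ell(p)$ now gives $U(p)\leq\ell(p)\leq\omega$.

Finally, fix $n\geq 1$ and an infinite $A\in\cA$. By compactness, there are models $M_0\preceq\ldots\preceq M_n=N$ and elements $a_i\in A(M_i)\setminus M_{i-1}$ for $1\leq i\leq n$. The $a_i$ have distinct planes, since $\Pi(a_i)\seq\spn{M_i}$. Let $x=a_1+\ldots+a_n$ and $p_i=\tp(x/M_i)$. By Lemma \ref{lem:indep}, the planes of the elements of $P(N)\setminus M_i$ become independent lines modulo $\spn{M_i}$. The image of each element of $P(N)$ is zero or lies on one of these lines, while the image of $x$ has nonzero components on exactly $n-i$ of them. Hence $\ell(p_i)=n-i$. So each extension in the chain $p_0\seq\ldots\seq p_n$ forks, and $U(p_0)\geq n$. Since $n$ was arbitrary, $T$ has $U$-rank $\omega$.
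\end{proof}

\section{Subsets of multiplicative monoids}\label{sec:monoids}

We now turn to the main theorem.

\begin{theorem}[Conant]\label{thm:main}
Every infinite subset $A$ of a finitely generated submonoid of $(\Z^+,\cdot)$ yields a superstable expansion $(\Z,+,A)$ of $U$-rank $\omega$.
\end{theorem}

We need the finiteness theorem for $S$-unit equations, due to Evertse \cite{Ev} and to van der Poorten and Schlickewei \cite{vdPS}. It is a consequence of the Subspace Theorem. The proofs in \cite{Co} and \cite{CoLa} quote the stronger version in \cite{ESS}, where the number of solutions is bounded independently of the coefficients.

\begin{fact}\label{fact:units}
Let $G$ be a finitely generated subgroup of $\Q^*$, and fix $\alpha_1,\ldots,\alpha_k\in\Q^*$. Then $\alpha_1x_1+\ldots+\alpha_kx_k=1$ has only finitely many solutions in $G^k$ for which no nonempty subsum of the left side vanishes.
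\end{fact}

\begin{lemma}\label{lem:monoid}
Any finitely generated submonoid $\Gamma$ of $(\Z^+,\cdot)$ is linearly sparse.
\end{lemma}
\begin{proof}
Fix $c_1,\ldots,c_n$ and $r$ as in Definition \ref{def:sparse}, and suppose $\sum_{i=1}^nc_ia_i=r$ with $a_i\in\Gamma$. Set $c_0=-r$ and $a_0=1$. The nonzero terms among $c_0a_0,\ldots,c_na_n$ sum to zero. Let $I$ index a minimal nonempty collection of these nonzero terms with sum zero, and let $j=\min I$. Then $|I|\geq 2$ and
\[
\sum_{i\in I\setminus\{j\}}\frac{-c_i}{c_j}\cdot\frac{a_i}{a_j}=1,
\]
with no vanishing subsum. There are finitely many possibilities for $I$. So Fact \ref{fact:units}, applied to the group generated by $\Gamma$, places these ratios $a_i/a_j$ in a finite set $F$ that does not depend on $\bar a$. We may assume $0\in F$. Pick $i\in I\setminus\{j\}$. If $j=0$ then $a_i\in F$, and otherwise $a_i=qa_j$ for some $q\in F$.
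\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:monoid}, Theorem \ref{thm:criterion} applies to $\cA=\{A\}$.
\end{proof}

Finitely many finitely generated submonoids of $\Z^+$ always lie in a single one. So Lemma \ref{lem:monoid} and Theorem \ref{thm:criterion} also prove the following.

\begin{theorem}\label{thm:many}
Let $\cA$ be a family of sets, not all finite, each contained in some finitely generated submonoid of $(\Z^+,\cdot)$. Then $\cZ(\cA)$ is superstable of $U$-rank $\omega$.\qed
\end{theorem}

The three structures in \cite[Question 3.18]{Co} are the cases where $\cA$ consists of the sets $q^{\N}$ for $q\geq 2$, of the monoids generated by the first $n$ primes for $n\geq 1$, and of all finitely generated submonoids of $\Z^+$.

\section{Sets close to independent geometric sequences}\label{sec:geom}

In this section we derive \cite[Theorem 4.13]{Co} from the same criterion. No number theory is required.

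\begin{definition}\cite{CoSS}
Let $0<\lambda_0<\lambda_1<\ldots$ be real numbers. The sequence $(\lambda_n)_{n=0}^\infty$ is \textbf{geometric} if the ratios $\lambda_n/\lambda_m$, for $m\leq n$, form a closed discrete subset of $\R$.
\end{definition}

\begin{theorem}[Conant]\label{thm:geom}
Let $(\lambda_n)_{n=0}^\infty$ be geometric and $\Q$-linearly independent, and let $(b_n)_{n=0}^\infty$ be integers with $b_n/\lambda_n\to 1$. If $E\seq\Z$ is finite and $A\seq\{b_n:n\in\N\}+E$ is infinite, then $(\Z,+,A)$ is superstable of $U$-rank $\omega$.
\end{theorem}

The next lemma is proved by dividing by the dominant term, as is done for sequences with a transcendental limiting ratio in \cite{LaPo} and \cite{CoLa}.

\begin{lemma}\label{lem:geom}
Let $(b_n)_{n=0}^\infty$ be as in Theorem \ref{thm:geom}. For any nonzero integers $c_1,\ldots,c_k$ and any $r\in\Z$, only finitely many tuples $\bar n\in\N^k$ with distinct entries satisfy $c_1b_{n_1}+\ldots+c_kb_{n_k}=r$.
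\end{lemma}
\begin{proof}
Any bounded set of ratios $\lambda_n/\lambda_m$, with $m\leq n$, is finite. In particular, $\lambda_n\to\infty$. Suppose there is an infinite sequence of distinct tuples $\bar n$ as in the statement. After passing to a subsequence and reindexing, we may assume that $n_1$ is the largest entry, that $n_1\to\infty$, and that each ratio $\lambda_{n_1}/\lambda_{n_i}$ is either constant or tends to infinity. Let $I$ be the set of $i$ for which it is constant, and note that $1\in I$.

If $i\in I$ then $n_i\to\infty$, and so $b_{n_i}/\lambda_{n_1}$ tends to the constant $\lambda_{n_i}/\lambda_{n_1}$. If $i\notin I$ then $b_{n_i}/\lambda_{n_1}\to 0$, since the sequence $(b_n/\lambda_n)_{n=0}^\infty$ is bounded. Dividing the equation by $\lambda_{n_1}$ and taking the limit, we find that the constant $\sum_{i\in I}c_i\lambda_{n_i}/\lambda_{n_1}$ is zero. This contradicts linear independence.
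\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Fix nonzero integers $c_1,\ldots,c_k$ and $r\in\Z$. Suppose $\sum_{i=1}^kc_ia_i=r$ with $a_i\in A$, and write $a_i=b_{n_i}+e_i$ with $e_i\in E$. If $n_i=n_j$ for some $i\neq j$, then $a_i=a_j+s$ with $s$ in the finite set $E-E$. Otherwise Lemma \ref{lem:geom}, applied to each of the finitely many values of $r-\sum_{i=1}^kc_ie_i$, confines $\bar a$ to a finite set. So $A$ is linearly sparse, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{remark}
Theorem \ref{thm:criterion} does not cover all of the examples in \cite{CoSS} and \cite{CoLa}. For instance, the Fibonacci numbers give a superstable expansion of $\cZ$. They are not linearly sparse, since consecutive triples solve $x+y=z$ and their ratios have irrational limits.
\end{remark}

\end{document}
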